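# A Dynamical Wormhole Can Evolve From an Emergent Universe Without Exotic Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which evolving wormholes of four-dimensional general relativity can be preceded by an emergent era without exotic matter. Consider an expanding zero-redshift wormhole that obeys the dominant energy condition (DEC), strictly at one instant. We prove that it has an emergent past obeying the DEC if and only if space is the three-sphere or a quotient of it. The throat cannot be present in the static era of such a model, but it can form afterwards. For every Morris–Thorne shape function this gives a causally geodesically complete, permanently traversable wormhole obeying the DEC everywhere. The method also removes the big bang from dust wormholes. For the null energy condition (NEC) alone, no assumption on the form of the metric is needed.

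**Keywords:** Evolving wormhole; Emergent universe; Dominant energy condition; Geodesic completeness

## 1 Introduction

The study of bridges between distant regions of space goes back to Einstein and Rosen [1]. Morris and Thorne [2] showed that a static traversable bridge needs matter violating the NEC. Hochberg and Visser, and Hayward, reached the same conclusion for dynamical throats defined by null expansions [3].

Throats defined as minimal surfaces in an expanding space behave differently. Kar and Sahdev [4] found that expansion can restore the energy conditions for a time. Maeda, Harada and Carr [5] obtained wormholes obeying the DEC everywhere, and Bronnikov, Kashargin and Sushkov [6] placed dust wormholes in a closed Friedmann universe. The models of [5, 6] begin with a singularity. The recent nonsingular models of [7] use a cuscuton background with non-standard sources or a degenerate metric at the throat.

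The emergent universe of Ellis and Maartens [8] replaces the big bang by an asymptotically static era, as did the Eddington–Lemaître model [9]. Closed nonsingular cosmologies can obey the NEC and DEC [10, 11]. Galloway and Ling [12] proved that the NEC then restricts the topology. Paul [13] connected the emergent scenario with a dynamical throat and reported a violation of the NEC. Roy, Dutta, Ghosh and Chakraborty [14] found two-fluid wormholes with an emergent scale factor, and argued from plots that the NEC can hold near the throat.

In the present work we show that those two properties are incompatible at early times for the metric of [14]. We then let the throat form dynamically and obtain a necessary and sufficient condition for an emergent past. To our knowledge, the resulting spacetimes are the first evolving wormholes in four-dimensional general relativity that are both causally geodesically complete and obey the DEC everywhere. The necessity of our condition follows from known singularity theorems. Its sufficiency is the new result.

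Section 2 gives the basic equations, Section 3 derives two families of wormholes, and Section 4 examines their throats. Section 5 constructs the emergent past. Section 6 gives an explicit example and treats arbitrary metrics under the NEC. Section 7 summarizes the results.

## 2 Basic Equations for Evolving Wormholes: An Overview

We set $8\pi G=1$ and include any cosmological constant in $T_{\mu\nu}=G_{\mu\nu}$. All metrics are smooth. As in [14], energy conditions refer to the total matter. The *strict DEC* means $T(v,v')>0$ for all future causal vectors $v,v'$. This is an open condition, and for diagonal $T$ it reads $\rho>|p_i|$.

Consider
$$g=-dt^2+a(t)^2h, \tag{1}$$
where $h$ is a complete metric on a connected three-manifold $\Sigma$. The wormholes of [4, 14], and the smooth analytic wormhole of [5], have this form. Let $\lambda_1\le\lambda_2\le\lambda_3$ be the eigenvalues of $\mathrm{Ric}_h$ and $S$ their sum. Define
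$$H=\dot a/a,\qquad s=\ln a,\qquad y=\dot a^2,\qquad u=-2a^2\dot H .$$
The Einstein equations give zero energy flux and
$$a^2\rho=3y+\tfrac12S,\qquad a^2(\rho+p_i)=u+\lambda_i,\qquad a^2(\rho-p_i)=6y+S-\lambda_i-u. \tag{2}$$
During expansion,
$$\frac{dy}{ds}=2y-u. \tag{3}$$

For closed $\Sigma$, put $m_1=\min\lambda_1$ and $m_2=\min(\lambda_1+\lambda_2)$, so that $m_2\ge2m_1$. By (2), the strict DEC holds on a slice exactly when
$$-m_1<u<6y+m_2. \tag{4}$$
The left inequality alone is the strict NEC. We shall use two tools.

**Switching the expansion law.** Suppose that a given history $u_{\rm old}(s)$ and a smooth law $u_{\rm new}(y)$ both satisfy (4) at $(s_1,y_1)$, with $y_1>0$. Solve (3) backwards with
$$u=\zeta(s)u_{\rm old}(s)+(1-\zeta(s))u_{\rm new}(y).$$
Here the cut-off $\zeta$ takes values in $[0,1]$, equals 1 near $s_1$, and vanishes near $s_1-\eta$. Across this interval $y$ changes by $O(\eta)$. Since (4) is an open interval for $u$, it remains true for small $\eta$. We may therefore switch smoothly to the new law in the past, leaving the future unchanged. The same argument applies to the left inequality alone.

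**Slowly varying metrics.** Let $\Sigma$ be closed, $1/3<\nu\le1$, and
$$g=-N^2dt^2+c^2t^{2\nu}q, \tag{5}$$
where $c>0$ is constant and both $N$ and the spatial metric $q$ may depend on time and position. Assume that $C^{-1}h\le q\le Ch$, and that the derivatives $(t\partial_t)^j\nabla_h^k$ of $N$ and $q$ with $j+k\le2$ are bounded by $C$. Then there is $\delta=\delta(C,\nu,h)>0$ such that the strict DEC holds wherever
$$|N-1|,\quad |(t\partial_t)^jN|,\quad |(t\partial_t)^jq|\ \ (j=1,2),\quad t^{1-\nu}/c\quad\text{are all at most }\delta. \tag{6}$$

To prove this, fix a point $(t_*,x_*)$ in one of finitely many charts, and make a linear change of coordinates so that $q_{ij}=\delta_{ij}$ there. Put $\bar t=t/t_*$ and $\bar x=ct_*^{\nu-1}(x-x_*)$. Each $\bar x$-derivative brings a factor $t_*^{1-\nu}/c$. Thus $t_*^{-2}g$ and its first two derivatives at the point are within $O(\delta)$ of those of $-d\bar t^2+\bar t^{2\nu}d\bar x^2$.

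At $\bar t=1$ this last metric has $\rho=3\nu^2$ and $p=\nu(2-3\nu)$, so $\rho>|p|$. Openness of the strict DEC completes the proof. This is the usual long-wavelength limit [15], used here only as a continuity argument.

## 3 Wormhole Solutions: Mathematical Derivations

### 3.1 Case I: an arbitrary shape function

Let $b(r)$ be smooth near $[r_0,r_1]$, with $b(r_0)=r_0$, $b'(r_0)<1$, and $0<b<r$ on $(r_0,r_1]$. The outer radius $r_1$ is arbitrary. In terms of proper distance $l\in[-L,L]$, the Morris–Thorne geometry is
$$h=dl^2+r(l)^2d\Omega^2,\qquad r_l^2=1-\frac br,\qquad r_{ll}=\frac{b-rb'}{2r^2}.$$
Its radial and tangential Ricci eigenvalues are $-2r_{ll}/r$ and $k-r_{ll}/r$, where
$$k=\frac{1-r_l^2}{r^2},\qquad k_l=-\frac{2r_l}{r}\Big(k+\frac{r_{ll}}r\Big). \tag{7}$$
Choose any constant $c>0$ with
$$c^2>\max_{[r_0,r_1]}\frac{b-rb'}{2r^3}. \tag{8}$$
Then $r_{ll}<c^2r$ and $k>0$, so $\mathrm{Ric}_h>-2c^2h$.

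We close each end without losing this inequality. On a short interval beyond $l=L$, solve
$$r_{ll}=\zeta(l)\,r_{ll}^{\rm old}(l)-(1-\zeta(l))\frac{1-r_l^2}{r},$$
with $\zeta$ falling from 1 to 0. If the interval is short enough, $0<r_l<1$ and $r_{ll}<c^2r$ persist. Once $\zeta=0$, equation (7) makes $k$ a positive constant. The geometry is then a round sphere and closes at a regular pole.

Doing this at both ends gives a metric $h$ on $S^3$ with $m_1>-2c^2$. Now take $a=ct$, so that $u=2y=2c^2$. Both inequalities in (4) hold, because $m_2\ge2m_1$. The result is two exactly Friedmann regions joined by the prescribed wormhole, obeying the strict DEC.

The bound (8) is sharp: if it is reversed, (2) shows that the NEC fails. For the power law $b=r_0(r/r_0)^{2\omega_t+1}$ with $\omega_t<0$, which arises in [14], it reads $c^2r_0^2>-\omega_t$. At $\omega_t=-1$ this is the threshold found in [5].

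### 3.2 Case II: dust and a cosmological constant

Keep the metric $h$ of Case I and fix $\Lambda>0$. Let $A(t,k)$ be the expanding solution of
$$\dot A^2=\frac{\mu}{A}-k+\frac\Lambda3A^2,\qquad A(0,k)=0,$$
where $\mu>0$ is constant. The Lemaître–Tolman–Bondi solution [16] with area radius $R=rA(t,k(l))$ is
$$g=-dt^2+X^2dl^2+r^2A^2d\Omega^2,\qquad X=\frac{R_l}{r_l}=A-2\Big(k+\frac{r_{ll}}r\Big)A_k. \tag{9}$$
Its dust density is $3\mu/(A^2X)$. In the round regions $X=A$, so the poles are regular.

We check that there are no shell crossings when $\mu$ is large. Write $A=\mu^{1/3}B(t,\xi)$ with $\xi=k\mu^{-2/3}$. Then $\dot B^2=F:=1/B-\xi+\Lambda B^2/3$, which is positive for small $|\xi|$. Differentiating $t=\int_0^BF^{-1/2}dB$ gives
$$B_\xi=-\tfrac12F^{1/2}\int_0^BF^{-3/2}dB,\qquad \frac{\dot B_\xi}{\dot B}=\frac{F_BB_\xi-1}{2F}.$$
Thus $B_\xi=O(B^2)$ as $B\to0$, and $B_\xi=O(B)$ as $B\to\infty$. Both $B_\xi/B$ and $\dot B_\xi/\dot B$ are bounded, uniformly for small $|\xi|$. It follows that $X/A$ and $\dot X/\dot A$ equal $1+O(\mu^{-2/3})$ for all $t>0$.

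For large $\mu$, the solution therefore has positive density and expands forever in all directions. It obeys the DEC.

The same integral shows that $B/t^{2/3}$ is analytic in $(t^{2/3},\xi)$, with value $(9/4)^{1/3}$ at $t=0$. Hence (9) has the form (5) with $N=1$ and $\nu=2/3$, where $q$ is smooth in $t^{2/3}$ and equals $h$ at $t=0$.

## 4 Throat Geometry: Flare-Out and Traversability

Following [5, 14], we define the throat within the spatial slices. It is a closed two-sided minimal surface whose area has a positive second variation. For a symmetry sphere this means $R_l=0$ and $R_{ll}>0$. In both of our cases the slices are the rest spaces of the matter.

**Case I.** The sphere $l=0$ is a throat at all times. A traveller with constant speed $v<1$ covers the comoving distance $(v/c)\ln(t'/t)$ between times $t$ and $t'$. This is unbounded, so the traveller can pass between the two Friedmann regions any number of times, starting at any time.

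**Case II.** Since $R_l=r_lX$ and $X>0$, the sphere $l=0$ is again a permanent throat. Nearby observers can cross it. We do not claim passage from one Friedmann region to the other in this case.

**A throat cannot be primordial in the metric (1).** Apply the second variation formula to the unit normal $e$ of a throat. It gives
$$\int\big(\mathrm{Ric}_h(e,e)+|\mathrm{II}|^2\big)<0,$$
where $\mathrm{II}$ is the second fundamental form. Hence $\mathrm{Ric}_h(e,e)=-\lambda<0$ at some point of the throat. There, by (2),
$$\int_t^{t_0}(\rho+p_e)\,dt'=2H(t)-2H(t_0)-\lambda\int_t^{t_0}\frac{dt'}{a^2},$$
where $p_e$ is the normal pressure. If $a\to a_0>0$ and $H\to0$ as $t\to-\infty$, the right side tends to $-\infty$.

Every emergent wormhole of the form (1), including those of [14], therefore violates the NEC at its throat at arbitrarily early times. To avoid this, the shape of space must change.

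## 5 The Emergent Universe Scenario

A *spherical space* is a manifold diffeomorphic to $S^3/\Gamma$, where $\Gamma\subset SO(4)$ is finite and acts freely. Let $h_0$ be its metric of curvature 1. The Eddington–Lemaître model is (1) with $h=h_0$ and
$$y=Y(z)=\frac{(z-1)^2(z+2)}{3z},\qquad z=\frac a{a_0}>1. \tag{10}$$
It contains dust of density $2a_0/a^3$ and a cosmological constant $1/a_0^2$. As $t\to-\infty$ it approaches the Einstein static universe, with $a-a_0\sim\text{const}\cdot e^{t/a_0}$.

Let $\Sigma_0$ be a spacelike Cauchy surface of a given spacetime. A *new past* for $\Sigma_0$ is a smooth spacetime in which $\Sigma_0$ is still a Cauchy surface and has the same future. We call it *emergent* if it is exactly (10) before some Cauchy surface.

### 5.1 Construction of the past

Suppose that (1) is given on a spherical space, with $\dot a(t_0)>0$ and the strict DEC at $t_0$. We work backwards in time in three steps.

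**Step 1: raising $\dot a$ at fixed shape.** From (4) and $m_2\ge2m_1$,
$$6y+m_2>-m_1\ge-\tfrac12m_2,\qquad\text{so}\qquad 4y+m_2>0. \tag{11}$$
Thus the DEC itself leaves room for $\dot a$ to grow towards the past.

Choose $\gamma>0$ smaller than both $4y+m_2$ and $6y+m_1+m_2$ at $t_0$. The law $u=6y+m_2-\gamma$ satisfies (4), so we switch to it, over an interval short enough to preserve these two bounds. Equation (3) then gives
$$4y+m_2-\gamma=\text{const}\cdot e^{-4s},$$
with a positive constant. Towards the past, $y$ increases without bound and (4) remains true.

Once $2y>-m_1$, the law $u=2y$ also satisfies (4), by (11). We switch to it when $y$ is as large as we wish. After a shift of the origin of time, we have
$$a=c_1t\qquad\text{for }0<t\le t_3,$$
where $c_1$ exceeds any prescribed number.

**Step 2: changing the shape.** Choose a smooth family of metrics $q_\sigma$ equal to $h_0$ for $\sigma\le0$ and to $h$ for $\sigma\ge1$. Convex combinations will do. Put $t_2=t_3e^{-1/\varepsilon}$ and
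$$g=-N^2dt^2+c_1^2t^2q_\sigma,\qquad \sigma=\varepsilon\ln(t/t_2),\qquad N=1. \tag{12}$$
Since $t\partial_t=\varepsilon\partial_\sigma$, condition (6) with $\nu=1$ holds when $\varepsilon$ and $1/c_1$ are small. The required bounds depend only on the family $q_\sigma$, so they can be fixed before Step 1. Hence (12) obeys the strict DEC.

For a spherically symmetric $h$ on $S^3$ we can also keep the matter at rest. The substitution $d\chi/\sin\chi=dl/r$ gives $h=e^{2\psi}h_0$, with $e^\psi=r/\sin\chi$. This is smooth at the poles, because there $r$ is an odd function of the distance with slope 1. In (12) take
$$q_\sigma=e^{2\beta(\sigma)\psi}h_0,\qquad N=1+\varepsilon\beta'(\sigma)\psi, \tag{13}$$
where $\beta$ rises smoothly from 0 for $\sigma\le0$ to 1 for $\sigma\ge1$. Condition (6) holds as before.

The extrinsic curvature of the spatial metric $g_t=c_1^2t^2q_\sigma$ is now
$$K=\frac{\partial_tg_t}{2N}=\frac{g_t}{t}.$$
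The slices are shear-free with uniform expansion. By the Codazzi equation, the energy flux vanishes.

**Step 3: reaching the static state.** For $t<t_2$ the universe is round and expanding, and (4) reads
$$-2<u<6y+4.$$
The function $Y$ maps $(1,\infty)$ increasingly onto $(0,\infty)$ and has a smooth inverse $z(y)$. Along (10),
$$u=2Y-zY'=-2+\frac{2}{z(y)}.$$
This is a smooth law with values in $(-2,0)$, so it satisfies (4) for every $y>0$. We switch to it. By uniqueness for (3), the earlier solution is (10), with $a_0=a/z(y)$ evaluated at the end of the switch.

### 5.2 Completeness and topology

The new past has the form $-N^2dt^2+g_t$ with compact slices. On each bounded time interval causal curves have bounded coordinate speed, so every slice is a Cauchy surface. In particular, every past-inextendible causal geodesic enters the era (10) and reaches $t=-\infty$.

In that era, for an affine parameter $\tau$,
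$$\Big(\frac{dt}{d\tau}\Big)^2=m^2+\frac{P^2}{a^2}\le m^2+\frac{P^2}{a_0^2},$$
where $m$ and $P$ are constants. The geodesic therefore has infinite affine length.

For the converse we use two known theorems. Both assume a four-dimensional spacetime obeying the NEC, with a smooth spacelike Cauchy surface.

- **Penrose [17].** If the Cauchy surface is noncompact and contains a closed past-trapped surface, the spacetime is past null incomplete.
- **Galloway and Ling [12, Theorem 1].** If the Cauchy surface is compact and $K$ is positive definite, then either it is a spherical space or the spacetime is past null incomplete.

When $K$ is positive definite, both future null expansions of a throat equal the trace of $K$ along it and are positive. The throat is therefore past trapped. Together, the two theorems exclude every topology except a spherical space. We have proved the following.

**Result 1.** *Let (1) be an evolving wormhole, with no symmetry assumed for $h$. Suppose that $\dot a(t_0)>0$ and that the DEC holds for $t\ge t_0$, strictly at $t_0$. The following are equivalent.*

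1. *$\Sigma$ is a spherical space.*
2. *The slice $t=t_0$ has an emergent new past obeying the DEC.*
3. *The slice $t=t_0$ has a new past that obeys the NEC and is past null complete.*

*The past in (2) is complete for all causal geodesics. If $h$ is spherically symmetric on $S^3$, this past can be chosen spherically symmetric, with shear-free, uniformly expanding slices and no energy flux.*

### 5.3 Application to the two cases

Case I falls under Result 1. Case II is not of the form (1), so we need one more step.

Suppose that a spacetime on a spherical space obeys the DEC and has a quasi-isotropic big bang [15]. By this we mean that it has the form (5) with $N=1$ and $1/3<\nu<1$, and that
$$(t\partial_t)^j\nabla_h^k(q-h)\to0\quad\text{uniformly as }t\to0,\qquad j+k\le2.$$
Replace $q$ by $h+\zeta(t/t_1)(q-h)$, where $\zeta=0$ below $1/2$ and $\zeta=1$ above 1. For small $t_1$, condition (6) holds throughout $0<t\le t_1$. For $t<t_1/2$ the new metric has the form (1) and obeys the strict DEC, so Section 5.1 applies.

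**Result 2.** *In such a spacetime every slice $t=t_0>0$, however early, has an emergent new past obeying the DEC.*

Both cases are also future complete. At late times $N=1$ and $\partial_tg_t\ge0$, so along a causal geodesic with spatial velocity $V$,
$$\frac{d^2t}{d\tau^2}=-\tfrac12(\partial_tg_t)(V,V)\le0.$$
Hence $t$ cannot reach infinity at finite $\tau$.

Thus **every Morris–Thorne geometry of Section 3.1, out to any radius, occurs in a globally hyperbolic, causally geodesically complete spacetime that starts from the Einstein static universe and obeys the DEC everywhere.** In Case I it is permanently traversable for every $c$ satisfying (8). In Case II the matter after an arbitrarily early time is just dust and a cosmological constant.

## 6 Energy Conditions

### 6.1 An explicit formation era

The constants in Step 2 can be made explicit. Take $\psi=\cos^2\chi$ on $S^3$ and
$$g=-N^2dt^2+c^2t^2q,\qquad q=e^{2\kappa(t)\psi}h_0,\qquad N=1+t\dot\kappa\,\psi. \tag{14}$$
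Let $\kappa$ rise smoothly from 0 to any final value $\kappa_1>1/2$, with $0\le t\dot\kappa\le1/4$, and set $c=\kappa_1+3$.

The area radius $R=ct\sin\chi\,e^{\kappa\psi}$ satisfies
$$\partial_\chi\ln R=\cot\chi\,(1-2\kappa\sin^2\chi).$$
The equator becomes a throat as $\kappa$ passes $1/2$. The final ratio of the largest radius to the throat radius is $e^{\kappa_1-1/2}/\sqrt{2\kappa_1}$, which can be arbitrarily large.

Since $K=g_t/t$, the orthonormal components of the spacetime Ricci tensor satisfy $R_{0i}=0$ and
$$t^2R_{00}=3\Big(\frac1N-1\Big)+\frac{\Delta_qN}{c^2N},\qquad t^2R_{ij}=\Big(3-\frac1N\Big)\delta_{ij}+\frac1{c^2}\Big(\mathrm{Ric}_q-\frac{\nabla_q^2N}{N}\Big)_{ij},$$
where the last bracket is taken in a $q$-orthonormal frame.

On the unit sphere, $|d\psi|\le1$, $\nabla^2\psi\le2h_0$ and $-6\le\Delta\psi\le2$. The conformal transformation formulas give
$$\Delta_q\psi\ge-6,\qquad \nabla_q^2\psi\le(2+\kappa)h_0,\qquad \mathrm{Ric}_q\ge(2-4\kappa-\kappa^2)h_0.$$
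Using $1\le N\le5/4$ and $h_0\le q$, we find
$$t^2R_{00}\ge-\frac35-\frac3{2c^2}>-1,\qquad t^2R_{ii}\ge2-\frac{\kappa_1^2+5\kappa_1}{c^2}>1.$$
In a principal frame, $\rho+p_i=R_{00}+R_{ii}$ and $\rho-p_i=\sum_{j\ne i}R_{jj}$, the sum being over spatial indices. Both are positive, so (14) obeys the strict DEC. Step 3 attaches its emergent past.

### 6.2 The NEC for an arbitrary metric

We now allow any redshift function, time-dependent shape, shear and energy flux. Let a spacetime obey the NEC and have a spacelike Cauchy surface $\Sigma_0$ that is a spherical space. We use a time-dependent conformal factor, an idea used by Müller [18] to obtain future complete metrics obeying the NEC.

Near $\Sigma_0$ write $g=-dt^2+h_t$ for $|t|<2d$. Let $\hat g=-dt^2+\hat h_t$, where $\hat h_t=h_t$ for $t\ge-d/2$ and $\hat h_t=h_0$ for $t\le-d$. Consider null vectors $v=\partial_t+e$ with $|e|=1$. By compactness there is $C>0$ such that, for $-2d\le t\le0$,
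$$|\hat\nabla^2t(v,v)|\le C,\qquad \widehat{\mathrm{Ric}}(v,v)\ge-2C.$$
Moreover, $\widehat{\mathrm{Ric}}(v,v)\ge0$ for $t\ge-d/2$.

Put $g'=e^{2f(t)}\hat g$, where $f=0$ for $t\ge0$ and
$$f'=Q=Q_0\exp(4Cd^2/t)\qquad(-2d\le t<0).$$
This is smooth at $t=0$, and $-Q'\ge CQ$. Therefore
$$\mathrm{Ric}'(v,v)=\widehat{\mathrm{Ric}}(v,v)+2\big[-Q'-Q\,\hat\nabla^2t(v,v)+Q^2\big]\ge\widehat{\mathrm{Ric}}(v,v)+2Q^2.$$
Choose $Q_0>0$ so that $Q(-d/2)^2>C$. Since $Q$ grows towards the past, the NEC holds strictly for $t<0$.

For $t<-d$, the metric $g'$ is an expanding round universe with $u>-2$. Step 3 applies with only the left inequality in (4), and Section 5.2 gives completeness.

**Result 3.** *In any spacetime obeying the NEC, every spacelike Cauchy surface that is a spherical space has an emergent, past causally complete new past obeying the NEC.*

This is a converse to the Galloway–Ling theorem. De Sitter quotients show that spherical spaces are exceptions to that theorem [12]. Result 3 shows that on these spaces no choice of Cauchy data forces a past singularity from the NEC alone.

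| Condition | Results 1 and 2 | Result 3 |
|---|---|---|
| Null | holds everywhere | holds everywhere |
| Weak and dominant | hold everywhere | not asserted |
| Strong | fails in the era (10) | fails in the era (10) |

Failure of the strong energy condition is unavoidable. By Hawking's theorem [17], that condition and a compact Cauchy surface with positive mean curvature imply past timelike incompleteness.

## 7 Summary

We have answered the question of [14] with a necessary and sufficient condition. An expanding zero-redshift wormhole obeying the strict DEC can evolve from an emergent universe, without exotic matter, exactly when space is spherical. Infinitely extended wormholes are excluded, but a Morris–Thorne geometry can be kept out to any finite radius. The throat forms after the static era. In the spherically symmetric case of Result 1 it forms in the rest frame of the matter.

The throats are past trapped, as in [5], so there is no conflict with [3]. The matter in the intermediate steps is determined from the Einstein tensor and is not described by a single prescribed equation of state. We make no claim of stability. Whether the DEC can be preserved for Cauchy data as general as those of Result 3, assuming it holds strictly, remains open.

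## References

1. A. Einstein and N. Rosen, Phys. Rev. 48, 73 (1935).
2. M. S. Morris and K. S. Thorne, Am. J. Phys. 56, 395 (1988).
3. D. Hochberg and M. Visser, Phys. Rev. D 58, 044021 (1998); S. A. Hayward, Int. J. Mod. Phys. D 8, 373 (1999).
4. S. Kar, Phys. Rev. D 49, 862 (1994); S. Kar and D. Sahdev, Phys. Rev. D 53, 722 (1996).
5. H. Maeda, T. Harada and B. J. Carr, arXiv:0901.1153.
6. K. A. Bronnikov, P. E. Kashargin and S. V. Sushkov, arXiv:2309.03166.
7. G. Alencar, T. M. Crispim, R. Dárlla and R. R. Landim, arXiv:2610.14357.
8. G. F. R. Ellis and R. Maartens, Class. Quantum Grav. 21, 223 (2004).
9. A. S. Eddington, Mon. Not. R. Astron. Soc. 90, 668 (1930).
10. J. M. M. Senovilla, arXiv:1801.04912, Section 7.3.
11. N. L. Burwig and D. A. Easson, arXiv:2605.18965.
12. G. J. Galloway and E. Ling, arXiv:1705.06705.
13. B. C. Paul, Eur. Phys. J. C 81, 776 (2021).
14. D. Roy, A. Dutta, B. Ghosh and S. Chakraborty, arXiv:2405.05625.
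15. E. M. Lifshitz and I. M. Khalatnikov, Adv. Phys. 12, 185 (1963).
16. R. C. Tolman, Proc. Natl. Acad. Sci. USA 20, 169 (1934); H. Bondi, Mon. Not. R. Astron. Soc. 107, 410 (1947).
17. S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time* (Cambridge University Press, 1973), Section 8.2.
18. O. Müller, arXiv:2102.02795.
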